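\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\BD}{\operatorname{bd}}
\newcommand{\DIAM}{\operatorname{diam}}
\newcommand{\DIST}{\operatorname{dist}}
\newcommand{\OSC}{\operatorname{osc}}
\newcommand{\GR}{\operatorname{gr}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Locally finite tilings by incongruent equilateral triangles]{Locally finite tilings by mutually incongruent equilateral triangles exist, and their least growth exponent is $10/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Richter and Wirth proved that a non-trivial tiling of a convex set by mutually incongruent equilateral triangles has arbitrarily small tiles. We show that at least $r^{10/3-o(1)}$ of its tiles meet the disc of radius $r$ about the origin, and we construct such a tiling of the plane for which this number has order $r^{10/3}$. This answers the open question whether such a tiling can be locally finite. We also determine all convex sets that have a locally finite tiling of this kind.
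\end{abstract}

\maketitle

\section{Introduction and main results}

\emph{If the plane is tiled by equilateral triangles no two of which are congruent, how many tiles does a large disc have to meet?} The existence of such tilings was asked for in \cite[Exercise~2.4.10]{GS} and \cite[Section~C11]{CFG}. In all examples known so far, the number in question is infinite.

By a \emph{tiling} of a set we mean a family of subsets, the \emph{tiles}, that cover it and have disjoint interiors. The \emph{size} of an equilateral triangle $T$ is its side length $\DIAM(T)$, and a tiling $\T$ by equilateral triangles is \emph{perfect} if no size occurs twice. Let $D(r)$ be the closed disc of radius $r$ about the origin, and let $N(r)$ be the number of tiles meeting $D(r)$. The tiling is \emph{locally finite} if $N(r)<\infty$ for all $r$. Its \emph{growth exponent}
$$
\GR(\T)=\liminf_{r\to\infty}\frac{\log N(r)}{\log r}\in[0,\infty]
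$$
does not depend on the choice of the origin.

The first obstructions to perfectness are due to Tutte \cite{Tutte} and Scherer \cite{Scherer}. The strongest ones that we know of are the following.

\begin{theorem}\label{thm_old}
Let $\T$ be a tiling of a convex subset of $\R^2$ by at least two equilateral triangles.

{\bf (a)} If $\T$ is perfect, then it is infinite (Buchman \cite{Buchman}, Tuza \cite{Tuza}).

{\bf (b)} If $\T$ is perfect, then its sizes have infimum $0$ (Richter and Wirth \cite[Theorem~2]{RW}).

{\bf (c)} If no two tiles share a side and the sizes have a positive infimum, then $\T$ is similar to one of the periodic tilings of $\R^2$ with sizes $1,a,1-a$ shown in \cite[Figure~1]{RW} (see \cite[Theorem~4]{RW}).
\end{theorem}

For tilings of the plane, (b) and (c) were found independently by Pach and Tardos \cite{PT}. A positive lower bound on the sizes forces $\GR(\T)\le2$. Our main result therefore strengthens (b), and it does so with the best possible exponent.

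\begin{theorem}\label{thm_main}
{\bf (a)} Every perfect tiling $\T$ of a convex set $C\subseteq\R^2$ by at least two equilateral triangles satisfies $\GR(\T)\ge\frac{10}{3}$. If $C\ne\R^2$, then $\GR(\T)=\infty$.

{\bf (b)} There is a perfect tiling of $\R^2$ by equilateral triangles such that $N(r)/r^{10/3}$ stays between two positive constants for $r\ge1$.
\end{theorem}

In particular, almost all tiles of a locally finite perfect tiling are small (Corollary~\ref{cor_small}).

Perfect tilings with accumulating tiles were given by Klaassen \cite{Klaassen} for the punctured plane and by Richter \cite{Richter} for all open sets. The existence of a locally finite one was left open in \cite{PT} for the plane and in \cite[Problem~3]{RW} for every unbounded convex set. Theorem~\ref{thm_main}(b) settles the case of the plane. A second, elementary construction solves the problem completely. We count the plane, closed half-planes and closed strips among the unbounded polygons.

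\begin{theorem}\label{thm_sets}
A convex set $C\subseteq\R^2$ has a locally finite perfect tiling by at least two equilateral triangles if and only if $C$ is an unbounded closed polygon with non-empty interior all of whose inner angles are $\frac\pi3$ or $\frac{2\pi}3$.
\end{theorem}

We also obtain a quantitative form of Theorem~\ref{thm_old}(c).

\begin{theorem}\label{thm_side}
Let $\T$ be a tiling of a convex subset of $\R^2$ by at least two equilateral triangles, no two of which share a side. Then $\T$ is one of the periodic tilings from Theorem~\ref{thm_old}(c), or $\GR(\T)\ge\frac83$.
\end{theorem}

The proofs rest on the observation that a tiling without shared sides is a discrete conformal image of a surface of non-positive curvature. Several tools are borrowed. The encoding of tilings by three-coloured maps goes back to Tutte \cite{Tutte}, and Lemmas~\ref{lem_wind} and~\ref{lem_par} are variants of results of Dr\'apal, H\"am\"al\"ainen and Kala \cite{DHK}. Sides are counted along maximal segments in \cite{KPT,RW}. The linear equation below is the triangle equation of Dynnikov and Novikov \cite{DN}, who treat it as a discrete Cauchy--Riemann equation. The integral in Subsection~\ref{sub_power} is modelled on the integrals of discrete exponentials of Kenyon \cite{Kenyon} and of Bobenko, Mercat and Suris \cite{BMS}. Lemmas~\ref{lem_rays}, \ref{lem_poly} and~\ref{lem_cut} are discrete length--area estimates, as used for square tilings by Schramm \cite{Schramm}.

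\section{Proofs}

We identify $\R^2$ with $\mathbb C$ and put $\omega=e^{2\pi i/3}$ and $u_j=i\omega^j$ for $j\in\Z/3\Z$. The two constructions, in Subsections~\ref{sub_power} and~\ref{sub_strip}, depend only on Subsection~\ref{sub_label}.

\subsection{Labellings and winding numbers}\label{sub_label}

A \emph{coloured complex} is obtained by gluing unit equilateral triangles, its \emph{faces}, along edges, with at most two faces at each edge. Multiple edges are allowed. Each vertex $v$ has a colour $c(v)\in\Z/3\Z$, and all three colours occur in each face. Each face is black or white, and faces with a common edge have different shades. The \emph{degree} of a vertex is the number of faces containing it. A vertex is \emph{inner} if these faces form a cycle. A \emph{coloured disc} is a finite coloured complex homeomorphic to a closed disc. We orient it so that the colours $0,1,2$ run counterclockwise around the black faces.

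A \emph{labelling} is a real function $h$ on the vertices such that
$$
s(f)=\sum_{v\in f}h(v)
$$
vanishes for every white face $f$. At an inner vertex $v$, the sums of $s$ over the black faces and over the white faces consist of the same labels. Hence
\begin{equation}\label{eq_vertex}
\sum_{f\ni v,\ f\text{ black}}s(f)=0.
\end{equation}

A labelling assigns to a vertex $v$ the line $\ell(v)=\{x:\langle x,u_{c(v)}\rangle=h(v)\}$ and to an edge $e=vv'$ the intersection point $p(e)$ of $\ell(v)$ and $\ell(v')$. To a face $f$ it assigns the convex hull $T(f)$ of the points belonging to its three edges. Since $u_0+u_1+u_2=0$, this is an equilateral triangle of height $|s(f)|$, or a point if $s(f)=0$. The \emph{image} of an edge path $e_1,\dots,e_n$ is the polygonal path $p(e_1),\dots,p(e_n)$. A point is \emph{generic} if it lies on no line $\ell(v)$.

\begin{lemma}\label{lem_wind}
For a labelled coloured disc, the number of faces $f$ such that $T(f)$ contains a given generic point $x$ is the absolute value of the winding number about $x$ of the image of the boundary cycle.
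\end{lemma}

\begin{proof}
Consider the image of the oriented boundary of each face $f$. It is constant if $f$ is white. If $f$ is black, it arises from one fixed oriented triangle by a map $z\mapsto s(f)z+b$, which preserves orientation whatever the sign of $s(f)\ne0$. So the winding numbers of these paths add up to the number of faces in question, up to a global sign.

Now group the segments of all these paths by the vertices $v$ to which they belong. For an inner vertex they form a closed path in $\ell(v)$. For a boundary vertex they form a path in $\ell(v)$ from the point of the incoming boundary edge to that of the outgoing one. Integrating $dz/(z-x)$ gives the claim.
\end{proof}

\subsection{The complex of a tiling}\label{sub_complex}

In Subsections~\ref{sub_complex}--\ref{sub_finite}, $\T$ is a locally finite tiling of an unbounded convex set $C$ by equilateral triangles, no two of which share a side. After a rotation, every side is orthogonal to some $u_j$, and we give it the colour $j$.

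The set $C$ has at most three corners. At every other vertex of a tile, either three corners of tiles fill a half-disc, or six corners meet. In the second case we separate the upper three from the lower three. These triples are called \emph{junctions}. The one or two tile corners at a corner of $C$ also count as a junction.

Take a black face for each tile and a white face for each junction. For each corner of a tile, say between its sides of colours $j$ and $k$, glue the faces of the tile and of the junction along their edges with end colours $j$ and $k$. This yields a coloured complex. Only finitely many of its edges are \emph{free}, that is, lie in a single face.

To describe the vertices, take the maximal segments, half-lines and lines in the union of the boundaries of the tiles, and cut the non-horizontal ones wherever six corners meet. Call the pieces \emph{stretches}. Going around a vertex of the complex means following the tiles and junctions along a stretch. A bounded stretch not contained in $\BD(C)$ is covered from either side by whole sides of tiles. Their total number $m$ is at least $3$, because no side is shared, and the stretch gives an inner vertex of degree $2m\ge6$. There are no other inner vertices.

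An unbounded stretch gives a vertex of infinite degree. If there is one, let $o$ be such a vertex, let $X$ be its connected component, and put $\Theta=\infty$. This always happens if $C\ne\R^2$. If all stretches are bounded, let $X$ be the whole complex, let $o$ be any vertex, and put
$$
\kappa=\frac12\sum_v(\deg v-6)\in\{0,1,\dots,\infty\},\qquad \Theta=\frac{2\pi}{3}(3+\kappa).
$$

\begin{lemma}\label{lem_cat}
With its path metric $d$, the complex $X$ is a CAT(0) space. If all stretches are bounded, then $X$ is homeomorphic to $\R^2$ and has a labelling for which the triangles $T(f)$ of the black faces are the tiles of $\T$.
\end{lemma}

\begin{proof}
Draw the dual graph $G$ of the complex in $C$, joining the centre of each tile to its three junctions. Here each junction of three corners is pushed slightly into its middle tile. The regions of $C\setminus G$ correspond to the stretches. The region of a bounded stretch not in $\BD(C)$ is a disc, bounded by the cycle around the corresponding inner vertex. All other regions are unbounded or reach $\BD(C)$, so no cycle of $G$ encloses them. Hence every cycle of $G$ is contractible in the complex, and $X$ is simply connected.

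A simply connected two-dimensional Euclidean complex with finitely many shapes of cells is CAT(0) if every cycle in the link of a vertex has length at least $2\pi$ \cite[II.5.4 and II.5.6]{BH}. This holds because inner vertices have degree at least $6$.

If all stretches are bounded, then $G$ decomposes $\R^2$ into discs, and $X$ is the dual decomposition. Label a stretch of colour $j$ by the value of $\langle\cdot,u_j\rangle$ on it. The three stretches of a junction are concurrent, so this is a labelling.
\end{proof}

In particular, geodesics in $X$ are determined by their endpoints, and local geodesics are geodesics \cite[II.1.4]{BH}.

\subsection{Straight rays}

\begin{lemma}\label{lem_rays}
There is an absolute constant $c_0>0$ such that $\GR(\T)\ge c_0\Theta$.
\end{lemma}

\begin{proof}
\emph{(A). A family of disjoint rays.} A \emph{ray} is an infinite straight path in $X$ of unit speed that starts at a vertex and meets no further vertex. By uniqueness of geodesics, only countably many directions at a vertex lead straight to another vertex. Fix a finite $\theta$ with $1\le\theta\le\Theta$.

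If $o$ has infinite degree, its link is an infinite path. The directions from $o$ to the finitely many free edges form a bounded part of it. We choose an arc of length $\theta$ outside this part and take the rays with these directions.

Otherwise we admit all directions at $o$ and, at each $v\ne o$, the directions whose distance in the link from the direction towards $o$ exceeds $\pi$. The latter form an arc of length $\frac\pi3(\deg v-6)$, so the admitted directions have total measure $\Theta$. We choose finitely many arcs of them of total measure $\theta$ and take the corresponding rays.

In both cases each chosen ray $a$ prolongs the geodesic from $o$ to $a(0)$, so $a(0)$ is the last vertex on the geodesic from $o$ to $a(t)$. Hence $(a,t)\mapsto a(t)$ is injective for $t>0$. Polar coordinates give
\begin{equation}\label{eq_polar}
\iint W(a(t))\,t\,dt\,da\le\sum_f W(f)
\end{equation}
for every function $W\ge0$ that is constant on the interior of each face.

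\emph{(B). Oscillations.} Let $r\ge2$, let $\psi(x)$ be $\log|x|$ truncated to $[0,\log r]$, and let $\OSC(T)$ be the oscillation of $\psi$ on the tile $T$. Call $T$ \emph{large} if $\DIAM(T)>\DIST(0,T)$, and \emph{small} otherwise. With absolute implied constants,
\begin{equation}\label{eq_osc}
\sum_{T\text{ small}}\OSC(T)^2=O(\log r),\qquad\sum_{T\text{ large}}\OSC(T)=O(\log r).
\end{equation}
Indeed, a small tile with $\OSC(T)>0$ lies in $\{\frac12\le|x|\le2r\}$ and satisfies $\OSC(T)^2=O(\int_T|x|^{-2})$. A large tile meeting the circle $|x|=\tau$ contains a triangle of size $\tau/2$ within $D(2\tau)$. So boundedly many large tiles meet this circle, and integration against $d\tau/\tau$ gives the second estimate.

\emph{(C). Length and area.} A ray crosses black and white faces alternately, each at most once and in time at most $1$. By the time $n=2N(r)+3$ it has therefore met a black face whose tile misses $D(r)$. The tiles of consecutive black faces touch.

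A piece of a ray of length $1$ crosses at most six edges, as one sees by developing it into the triangular lattice. Thus, for fixed $t_0\ge1$, all faces met by our rays before the time $t_0$ belong to one finite set. Let $W(f)$ be the sum of $\OSC(T)$ over the tiles whose faces can be reached from $f$ by crossing at most six edges. Then, uniformly for all chosen rays and large $r$,
$$
\int_{t_0}^{n+1}W(a(t))\,dt\ge\log r-O(1).
$$
Write $W=W_1+W_2$ according to small and large tiles. By \eqref{eq_osc}, both $\sum_fW_1(f)^2$ and $\sum_fW_2(f)$ are $O(\log r)$. We integrate over $a$, apply the Cauchy--Schwarz inequality to $(W_1\sqrt t)\cdot(1/\sqrt t)$, and use \eqref{eq_polar}. This gives
$$
\theta\log r-O(1)\le K\sqrt{\theta\,\log r\,\log(n+1)}+\frac K{t_0}\log r
$$
with an absolute constant $K\ge1$. The choice $t_0=2K$ yields $\GR(\T)\ge\theta/(4K^2)$.
\end{proof}

\subsection{Complexes of finite total curvature}\label{sub_finite}

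Now let $\Theta<\infty$, and let $h$ be the labelling from Lemma~\ref{lem_cat}. Fix a black face $f_0\ni o$ and move the origin to a generic point of $T(f_0)$. Put $|f|=d(o,f)$ and
$$
M(n)=\max\{|x|:x\in T(f),\ f\text{ black},\ |f|\le n\},\qquad
\beta=\limsup_{n\to\infty}\frac{\log M(n)}{\log n}.
$$
Note that $|h(v)|\le M(d(o,v))$.

Beyond the last vertex of degree greater than $6$, each circle about $o$ consists of finitely many Euclidean circular arcs that join tangentially. By the Gauss--Bonnet formula it turns through the total angle $\Theta$. We index its outer normals by their direction $\varphi\in\R/\Theta\Z$. Outside a ball, $X$ then has the coordinates $t=d(o,\cdot)$ and $\varphi$. The universal cover of this region develops into the triangular lattice by a map
\begin{equation}\label{eq_dev}
(t,\varphi)\mapsto te^{i\varphi}+b(\varphi)\qquad\text{with $b$ continuous}.
\end{equation}
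In particular, the number of black faces with $|f|\le n$ has order $n^2$, and an annulus of radius $t$ and fixed width meets $O(t)$ faces.

\begin{lemma}\label{lem_poly}
The number $\beta$ is finite.
\end{lemma}

\begin{proof}
Let $n$ be large and $r=M(n)/3$. The tiles meeting $D(r)$ form a connected family that contains $T(f_0)$. By Lemma~\ref{lem_rays} and the count of faces above, this family contains some $T(f)$ with $|f|\ge r^{c_1}$, where $c_1>0$ is fixed. The tiles meeting $\R^2\setminus D(2r)$ form an infinite connected family that contains some $T(f)$ with $|f|\le n$. The faces of touching tiles have bounded distance in $X$. So there is a constant $w$ such that both families have a face meeting the annulus $A_t=\{t\le d(o,\cdot)\le t+w\}$ whenever $n\le t\le r^{c_1}$.

Here let $\OSC(T)$ be the oscillation on $T$ of $|x|/r$, truncated to $[1,2]$. Then $\OSC(T)^2$ is at most a constant times $r^{-2}\operatorname{area}(T\cap D(3r))$, so $\sum_T\OSC(T)^2=O(1)$. Since $A_t$ is connected, the $O(t)$ tiles whose faces meet $A_t$ have a connected union. Their oscillations add up to at least $1$, so the squares add up to at least a constant times $1/t$. Summing over the integers $t\in[n,r^{c_1}]$ gives $r^{c_1}=O(n)$.
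\end{proof}

We need an estimate for labellings of the triangular lattice. For a finitely supported function $g$ on its vertices,
$$
\sum_{f\text{ black}}\Big(\sum_{v\in f}g(v)\Big)^2=\sum_{f\text{ white}}\Big(\sum_{v\in f}g(v)\Big)^2,
$$
because each vertex lies in three faces of either shade and each edge in one. Let $\nabla h=h(\cdot+\tau)-h$, where $\tau$ is one of the six shortest translations preserving the colours. The vertices $v$ and $v+\tau$ are opposite to each other across an edge, so $\nabla h(v)=\pm s(f)$ for the black face $f$ at that edge. Apply the identity to $g=\chi h$, where $\chi$ is a cut-off function of slope $O(1/n)$. For concentric balls $B_n$ and $B_{2n}$ of radii $n$ and $2n$ we get
\begin{equation}\label{eq_cacc}
\sum_{B_n}(\nabla h)^2=O\Big(n^{-2}\sum_{B_{2n}}h^2\Big).
\end{equation}
As $\nabla h$ is again a labelling, this estimate can be iterated.

\begin{lemma}\label{lem_order}
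We have $\beta\le\frac{3}{3+\kappa}$, and consequently $\GR(\T)\ge2+\frac23\kappa$.
\end{lemma}

\begin{proof}
The second claim follows from the first, since $N(M(n))$ is at least a constant times $n^2$. For the first we may assume that $\beta>0$.

\emph{(A). Choice of scales (P\'olya peaks).} There are integers $n_k\to\infty$ such that
\begin{equation}\label{eq_peak}
M(n)\le M(n_k)\,(n/n_k)^\beta\,e^{|\log(n/n_k)|/k}\quad\text{for all integers }n\ge1.
\end{equation}
Indeed, take a large integer $n'$ with $M(n')\ge(n')^{\beta-1/(2k)}$, and let $n_k$ maximize $M(n)n^{-\beta}e^{-|\log(n/n')|/k}$, which tends to $0$ as $n\to\infty$. The triangle inequality gives \eqref{eq_peak}. The maximum is at least $(n')^{-1/(2k)}$, whereas the value at a fixed $n$ is $O((n')^{-1/k})$. So $n_k>k$ if $n'$ is large enough.

\emph{(B). A limit function.} Shrink \eqref{eq_dev} by the factor $1/n_k$. On each compact part of the Riemann surface $\mathcal L$ of the logarithm, $h/M(n_k)$ becomes a labelling of a lattice of mesh $1/n_k$, and $t/n_k=|z|+o(1)$, $\varphi=\arg z+o(1)$. These labellings are locally bounded by \eqref{eq_peak}. By \eqref{eq_cacc}, their difference quotients of each order have locally bounded mean squares on each colour class. The compactness argument of Courant, Friedrichs and Lewy \cite{CFL} (the discrete Sobolev inequality and the Arzel\`a--Ascoli theorem) now provides a subsequence along which the restrictions to colour $j$ converge to a smooth function $h_j$ on $\mathcal L$, locally uniformly and with all difference quotients.

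The white faces give $h_0+h_1+h_2=0$. So there is a map $F:\mathcal L\to\mathbb C$ with $h_j=\langle F,u_j\rangle$, and $F$ is the limit of $p/M(n_k)$. The vertices of colours $0,1,2$ of a white face have the form $v$, $v+a$, $v+ae^{\pm i\pi/3}$, with the same sign for all white faces. Rotation by $2\pi/3$ about $v$ gives another white face. Subtracting the two equations and passing to the limit, we obtain
$$
\langle\operatorname{grad}h_1,a'\rangle+\langle\operatorname{grad}h_2,a'e^{\pm i\pi/3}\rangle=0
$$
for the three possible vectors $a'=(\omega-1)a$. Thus $\operatorname{grad}h_2=\omega^{\mp1}\operatorname{grad}h_1$. As $u_2=\omega u_1$, this says that $F$ or $\overline F$ is holomorphic.

By \eqref{eq_peak}, $|F(z)|\le|z|^\beta$. Also by \eqref{eq_peak}, $M(n_k-1)<M(n_k)$ for large $k$, so $M(n_k)$ is attained on a face with $n_k-1<|f|\le n_k$. Hence $|F(z)|=1$ for some $z$ with $|z|=1$ and $0\le\arg z\le\Theta$. By the maximum principle, $F$ or $\overline F$ equals $\gamma z^\beta$ with $|\gamma|=1$.

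\emph{(C). The winding number.} Take a simple edge cycle that surrounds $f_0$ and stays within bounded distance of the circle $t=n_k$. By (B), the winding number of its image about $0$ has absolute value $\beta\Theta/(2\pi)+o(1)$. By Lemma~\ref{lem_wind} this value is $1$, because only one tile contains $0$. So $\beta=2\pi/\Theta$.
\end{proof}

\begin{lemma}\label{lem_low}
If $\kappa=0$, then only finitely many sizes occur in $\T$. If $\kappa=1$, then two tiles of $\T$ are congruent.
\end{lemma}

\begin{proof}
\emph{Case 1: $\kappa=0$.} Here $X$ is the triangular lattice and $M(n)\le n^{1+o(1)}$. Applying \eqref{eq_cacc} three times and letting $n\to\infty$ shows that all third differences of $h$ vanish. So $h$ is a polynomial on each colour class, and it is affine there by the bound on $M$. Each $\nabla h$ is then a labelling that depends only on the colour, so its sum vanishes on the black faces too. Hence $s$ is doubly periodic.

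\emph{Case 2: $\kappa=1$.} Let $o$ be the vertex of degree $8$. Then $X$ is a cone of eight lattice sectors with apex $o$, and $M(n)\le n^{3/4+o(1)}$. Let $\sigma$ be the rotation by four sectors. The function $s'=s+s\circ\sigma$ satisfies \eqref{eq_vertex}, so its values on the four black faces at $o$ are $a,-a,a,-a$ for some $a$.

Let $g=\chi s'$ on the black faces, where $\chi(f)$ is $2-|f|/n$ truncated to $[0,1]$. For a vertex $v$, let $g_1,\dots,g_m$ be the values of $g$ around $v$, indexed cyclically. Two black neighbours of a white face are consecutive around one of its vertices, and each consecutive pair arises once in this way. Therefore
$$
0\le\sum_{f'\text{ white}}\Big(\sum_{f\text{ adjacent to }f'}g(f)\Big)^2=\sum_v\sum_{j=1}^m\big(g_j^2+2g_jg_{j+1}\big).
$$
The term of $o$ is $-4a^2$. The term of any other vertex is $(g_1+g_2+g_3)^2$, which is $O(n^{-2}\sum_{f\ni v}s'(f)^2)$ by \eqref{eq_vertex}. Comparing areas, we get
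$$
4a^2=O\Big(n^{-2}\sum_{|f|\le2n+2}s(f)^2\Big)=O\big(n^{-2}M(2n+2)^2\big)\to0 .
$$
So $a=0$. Thus $s(\sigma f_0)=-s(f_0)$, and these two tiles are congruent.
\end{proof}

\subsection{A discrete power function}\label{sub_power}

We now construct a tiling with $\kappa=2$. Put $\alpha=\frac35$ and $\zeta=e^{2\pi i/5}$. For $a\in\Z^3$, indexed by $\Z/3\Z$, let
$$
c(a)=a_1+2a_2\bmod3,\qquad E_a(w)=\prod_j(1-\omega^jw)^{a_j}.
$$
The points $\sum_ja_j\omega^j$ with $\sum_ja_j=0$ form a triangular lattice coloured by $c$. With the unit vectors $\mathbf e_j$, its white faces are the triples $\{b+\mathbf e_j\}$ with $\sum b_j=-1$, and its black faces are the triples $\{b-\mathbf e_j\}$ with $\sum b_j=1$. Multiplication by $\omega$ preserves colours and shades. Lift the lattice to the Riemann surface of the logarithm, divide by the rotation through $10\pi/3$, and add the apex $o$. The result is a coloured complex $X$ made of ten sectors.

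For a vertex $v=|v|e^{i\varphi}\ne o$ with coordinates $a$ define
$$
I(v)=\int_0^{\infty e^{-i\varphi}}\big(E_a(w)-1\big)\,w^{-\alpha-1}\,dw\qquad(\arg w=-\varphi),
$$
and let $I(o)=0$. We have $a_j=\frac23|v|x_j$ with $x_j=\cos(\varphi-2\pi j/3)$. So the poles of $E_a$ have angular distance more than $\pi/2$ from the path of integration, and the path may be turned by up to $\pi/2$. A substitution gives $I(e^{2\pi i/3}v)=\zeta I(v)$. Hence $I$ is well defined on $X$.

For the three vertices of a face we may use the common path $\arg w=-\varphi$, where $\varphi$ is now the argument of the centre of the face. We have
$$
\sum_j\omega^j=\sum_j\omega^j(1-\omega^jw)=0,\qquad\sum_j\frac{\omega^{-j}}{1-\omega^jw}=\frac{3w}{1-w^3}.
$$
Consequently $S(f)=\sum_{v\in f}\omega^{c(v)}I(v)$ vanishes on white faces. For the black face $f=\{b-\mathbf e_j\}$ it equals
\begin{equation}\label{eq_S}
S(f)=3\omega^{c(k)}\int_0^{\infty e^{-i\varphi}}E_k(w)\,w^{-\alpha}\,dw,\qquad k=b-(1,1,1),\quad\sum_jk_j=-2.
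\end{equation}
So for each $\gamma\in\mathbb C$ with $|\gamma|=1$ we obtain a labelling
$$
h(v)=\RE\big(\gamma\,\omega^{c(v)}I(v)\big)\qquad\text{with}\qquad s(f)=\RE\big(\gamma S(f)\big).
$$

\begin{lemma}\label{lem_tiles}
The non-degenerate triangles $T(f)$ of this labelling tile $\R^2$. For all but finitely many $f$, the absolute values of the points of $T(f)$ lie between two fixed positive multiples of $d(o,f)^{3/5}$.
\end{lemma}

\begin{proof}
For $w=te^{-i\varphi}$ and $\tau=2t/(1+t^2)$, the relation $\sum x_j=0$ gives
$$
\log|E_a(w)|=\frac{|v|}3\sum_jx_j\log(1-\tau x_j)\le0.
$$
Moreover, $E_a(y/v)=\exp(-y+O(y^2/|v|))$ for $0\le y\le|v|/2$. Dominated convergence yields
$$
v^{-\alpha}I(v)=\int_0^\infty\big(E_a(y/v)-1\big)y^{-\alpha-1}dy\ \longrightarrow\ \int_0^\infty(e^{-y}-1)y^{-\alpha-1}dy=\Gamma(-\alpha)\ne0
$$
as $|v|\to\infty$. Hence $p(e)=i\,\overline{\gamma\,\Gamma(-\alpha)v^\alpha}\,(1+o(1))$ for the edges $e$ at $v$. This proves the second claim, and with it local finiteness.

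The argument of $v^\alpha$ increases by $2\pi$ when $v$ goes once around $X$. So the image of the boundary of a large combinatorial ball about $o$ winds once around any given point. By Lemma~\ref{lem_wind}, each generic point lies in exactly one $T(f)$, and generic points are dense.
\end{proof}

\begin{lemma}\label{lem_five}
For distinct black faces $f,f'$ of $X$ we have $S(f)\ne0$ and $S(f)\ne\pm S(f')$.
\end{lemma}

\begin{proof}
\emph{(A). Residues.} The integral in \eqref{eq_S} is $2\pi i/(1-e^{-2\pi i\alpha})$ times the sum of the residues in $-\varphi<\arg w<2\pi-\varphi$. The poles are the points $e^{-2\pi iq/3}$ with
\begin{equation}\label{eq_q}
q\in\Z,\qquad\varphi-2\pi<2\pi q/3<\varphi,\qquad k_q<0.
\end{equation}
There are one or two of them, as $\sum k_j=-2$. For each, put $m=-k_q-1\ge0$ and $l=k_{q+1}$, and substitute $w=e^{-2\pi iq/3}(1-y)$. Up to a non-zero factor independent of $f$, we find $S(f)=\sum_q\zeta^qR_q$ with
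$$
R_q=\varepsilon_q\,(\sqrt{-3})^{m-1}\,[y^m]\big((1-y)^{-\alpha}P_l(y)\big),\qquad P_l(y)=(1+\xi y)^l(1+\bar\xi y)^{m-1-l}.
$$
Here $\varepsilon_q^6=1$, $\xi=\omega/(1-\omega)$, and $[y^m]$ extracts a Taylor coefficient. Thus $R_q\in\Q(\omega)$.

The prime $5$ is inert in $\Q(\omega)$; let $\nu$ be its valuation. The Taylor coefficients $A_m=\alpha(\alpha+1)\cdots(\alpha+m-1)/m!$ of $(1-y)^{-\alpha}$ satisfy
\begin{equation}\label{eq_val}
\nu(A_m)\le\nu(A_{m-1})-1.
\end{equation}
The coefficients of $P_l$ are $5$-integral, and $P_l(0)=1$. Hence
\begin{equation}\label{eq_unit}
A_m^{-1}[y^m]\big((1-y)^{-\alpha}P_l(y)\big)\equiv1\pmod5.
\end{equation}
In particular $R_q\ne0$, and $\nu(R_q)=\nu(A_m)$ determines $m$, hence $k_q$.

\emph{(B). Comparison of two faces.} Any four of the fifth roots of unity are linearly independent over $\Q(\omega)$. So $S(f)\ne0$. Suppose that $S(f)=\pm S(f')$, and mark the data of $f'$ by primes. Then the two faces have the same indices $q$ modulo $5$, and the corresponding numbers $R_q$ agree up to sign. Changing the lift of $f'$ shifts its indices by a multiple of $5$, so we may assume that one index agrees exactly. If there is a second one, it agrees too, because it is within distance $2$ of the first. By (A), $k_q=k'_q$ for these indices.

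It suffices to show that $k=k'$. Then $\varphi\equiv\varphi'$ modulo $2\pi$, and \eqref{eq_q} gives $\varphi=\varphi'$, so $f=f'$. If there are two poles, $k=k'$ follows from $\sum k_j=\sum k'_j$.

If there is one pole, then $m\ge1$, and we have to exclude, say, $\delta=l-l'>0$. The sixth roots of unity are distinct modulo $5$. So $R_q=\pm R'_q$ and \eqref{eq_unit} imply
\begin{equation}\label{eq_zero}
\sum_{j=1}^mA_{m-j}B_j=0,\qquad\text{where }B_j=[y^j](P_l-P_{l'}).
\end{equation}
With the $5$-adic unit $\eta=\xi-\bar\xi=\sqrt{-3}/3$ we have
$$
P_l-P_{l'}=P_{l'}\sum_{n\ge1}\binom\delta n\Big(\frac{\eta y}{1+\bar\xi y}\Big)^n.
$$
Thus $B_1=\delta\eta$. Since $\nu\binom\delta n\ge\nu(\delta)-\nu(n)$, we get $\nu(B_j)\ge\nu(\delta)-(j-2)$ for $j\ge2$. By \eqref{eq_val}, $\nu(A_{m-j})\ge\nu(A_{m-1})+j-1$. So the first term in \eqref{eq_zero} has a strictly smaller valuation than all others, a contradiction.
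\end{proof}

\subsection{Tilings of half-strips}\label{sub_strip}

A \emph{half-strip} is a similar image of
$$
H=\{x:0\le\langle x,u_0\rangle\le1,\ \langle x,u_2\rangle\ge0\}.
$$
The set $H$ extends horizontally to the right from its corners $0$ and $\frac1{\sqrt3}+i$. We shall cover an arbitrarily long initial part of it by finitely many incongruent triangles.

\begin{lemma}\label{lem_par}
Suppose that the boundary of a coloured disc is a cycle $v_Sv_Ev_Nv_W$ with colours $0,2,0,2$. Then there is a labelling with $\{h(v_S),h(v_N)\}=\{0,1\}$ and $h(v_W)=0$ whose non-degenerate triangles lie in $H$ and do not overlap.
\end{lemma}

\begin{proof}
If there are $V$ vertices, Euler's formula gives $2V-6$ faces. Two boundary edges lie in black faces and two in white faces, so exactly $V-3$ faces are white. Prescribing $h$ at $v_S,v_N,v_W$ thus leaves a square linear system.

If the three prescribed values are $0$, the image of the boundary lies in a line, and $s\equiv0$ by Lemma~\ref{lem_wind}. Comparing adjacent faces shows that $h$ then depends only on the colour, so $h\equiv0$. The system is therefore regular.

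Solve it with $h(v_S)=h(v_W)=0$ and $h(v_N)=1$. If $h(v_E)<0$, replace $h(v)$ by $a_{c(v)}-h(v)$, where $(a_0,a_1,a_2)=(1,-1,0)$. Now the image of the boundary is the boundary of a parallelogram in $H$, and Lemma~\ref{lem_wind} applies.
\end{proof}

\begin{lemma}\label{lem_generic}
Suppose that all inner vertices of a coloured disc have degree $6$. Then the labellings for which the numbers $|s(f)|$, $f$ black, are positive and distinct are dense in the space of all labellings.
\end{lemma}

\begin{proof}
First we show that every function $s$ on the black faces satisfying \eqref{eq_vertex} at all inner vertices comes from a labelling. Put $s=0$ on the white faces. We look for vectors $L(f)\in\R^3$ such that $L(f)-L(f')=s(f)\mathbf e_j$ whenever a black face $f$ and a white face $f'$ share an edge without colour $j$. Around an inner vertex these increments add up to zero, by \eqref{eq_vertex}. So $L$ exists and is unique up to a constant vector. The number $\sum_jL_j(f)-s(f)$ does not depend on $f$, and we normalize it to $0$. Then $h(v)=L_{c(v)}(f)$ does not depend on the face $f\ni v$, and $h$ is the required labelling.

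It remains to show that none of the finitely many functionals $s(f)$ and $s(f)\pm s(f')$, $f\ne f'$, is a linear combination of the left-hand sides of \eqref{eq_vertex}. Consider a combination with non-zero coefficients on a non-empty set $U$ of inner vertices. Develop the disc into the triangular lattice. The centres of the three black faces at an inner vertex lie in three fixed directions from it. For each of these directions choose a vertex of $U$ whose developed position is farthest in that direction. The black face lying in that direction from it contains no other vertex of $U$. The three faces so obtained are distinct, since each determines its vertex in $U$ and hence its direction. So the combination involves at least three faces with non-zero coefficients.
\end{proof}

A \emph{sector of radius $n$} is the lattice triangle with vertices $(t,k)$, $0\le k\le t\le n$, in which $(t,k)$ is joined to $(t,k+1)$, $(t+1,k)$ and $(t+1,k+1)$. A \emph{fan} is a row of sectors with common apex $(0,0)$, each glued to the next along a side.

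For $m\ge1$ we build a disc $Y_m$. Start with a middle fan of two sectors of radius $2^m+1$ with apex $v_W$. Let $v_N$ and $v_S$ be the neighbours of $v_W$ on its two free radial sides. Along the remaining $2^m$ edges of each of these sides attach an outer fan of $m$ sectors of radius $2^m$, with apex $v_N$ and $v_S$, respectively. Number the sectors of each outer fan $1,\dots,m$, starting at the seam. The \emph{level} of $(t,k)$ is $t$ in the outer fans and $t-1$ in the middle fan.

All inner vertices of $Y_m$ have degree $6$, so $Y_m$ inherits colours and shades from the lattice. We may assume that $c(v_N)=c(v_S)=0$ and $c(v_W)=2$. A \emph{crosscut} is a simple edge path from $v_N$ to $v_S$ that avoids $v_W$.

\begin{lemma}\label{lem_cut}
Let $\rho\ge0$ be a weight on the vertices of $Y_m$ with $\rho(v_N)=\rho(v_S)=0$. If every crosscut has total weight at least $1$, then $\sum_v\rho(v)^2\ge\frac1{30}\sum_{j=1}^m\frac1j$.
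\end{lemma}

\begin{proof}
For $1\le j\le m$, let $A_j$ be the sum of $\rho^2$ over the two sectors with number $j$, and let $B_j$ be its sum over the levels $t$ with $2^{j-1}\le t<2^j$. Then $\sum_j(A_j+B_j)\le3\sum_v\rho(v)^2$.

Fix $j$ and choose one of these levels $t$ on which the sum of $\rho^2$ is at most $2^{1-j}B_j$. Its part in the middle fan and in the sectors with numbers up to $j$ is a path with $2jt+2t+3\le4j2^j$ vertices. By the Cauchy--Schwarz inequality this path has weight at most $\sqrt{8jB_j}$.

In both sectors with number $j$ join the apex to level $t$ by the path $(\tau,\lfloor\lambda(\tau+1)\rfloor)$, $\tau=0,\dots,t$, where $\lambda$ is uniformly distributed in $[0,1)$. A vertex of level $\tau$ is used with probability $1/(\tau+1)$. So the expected total weight of the two paths is at most
$$
\Big(2A_j\sum_{\tau=1}^t\frac1{\tau+1}\Big)^{1/2}\le\sqrt{2jA_j}.
$$
The three paths together contain a crosscut. Hence
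$$
1\le\sqrt{2jA_j}+\sqrt{8jB_j}\le\sqrt{10j(A_j+B_j)}.
$$
So $A_j+B_j\ge1/(10j)$, and we sum over $j$.
\end{proof}

\begin{proposition}\label{prop_advance}
For every $R\ge1$, the half-strip $H$ can be tiled by finitely many mutually incongruent equilateral triangles together with finitely many half-strips contained in $\{\RE x\ge R\}$.
\end{proposition}

\begin{proof}
\emph{(A). A distant crosscut.} Take a second copy of $Y_m$ with the shades exchanged. Glue the two copies along all boundary edges other than the two at $v_W$. Lemma~\ref{lem_par} applies to the resulting disc, with the copy of $v_W$ as $v_E$. Restrict the labelling it provides to $Y_m$. Its triangles have size at most $2/\sqrt3<2$.

Put $\rho(v_N)=\rho(v_S)=0$. For any other vertex $v$, let $\rho(v)$ be the sum of the sizes of those $T(f)$, $f\ni v$, that meet $\{\RE x\le R+4\}$. Such a vertex lies in at most three black faces. Comparing areas, we obtain $\sum_v\rho(v)^2\le9\cdot\frac4{\sqrt3}(R+6)$, a bound independent of $m$. By Lemma~\ref{lem_cut}, for large $m$ there is a crosscut of weight less than $1$.

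Its image $\Pi$ joins the two horizontal boundary lines of $H$. The segment of $\Pi$ belonging to a vertex $v$ is covered by the sides on $\ell(v)$ of the triangles $T(f)$, $f\ni v$. So the part of $\Pi$ in $\{\RE x\le R+4\}$ has length less than $1$. It follows that $\Pi\subseteq\{\RE x>R+3\}$.

\emph{(B). Perturbation.} The crosscut and the path $v_Sv_Wv_N$ bound a coloured disc $Y\subseteq Y_m$. By Lemma~\ref{lem_generic}, a small change of the labelling of $Y$ makes the sizes of its black faces positive and distinct. We restore the values at $v_S,v_W,v_N$ by passing from $h(v)$ to $\lambda h(v)+a_{c(v)}$, with $\lambda$ close to $1$ and small $a_j$ of sum $0$. If the change is small enough, all sizes remain below $2$ and $\Pi$ remains in $\{\RE x>R+3\}$.

The image of the boundary of $Y$ consists of the short side of $H$, two horizontal segments and $\Pi$. Its winding number about a generic point $x$ with $\RE x<R+3$ is $\pm1$ if $x\in H$, and $0$ otherwise. By Lemma~\ref{lem_wind}, within $\{\RE x<R+3\}$ the triangles of $Y$ cover exactly $H$ and do not overlap.

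\emph{(C). The remainder.} Let $\mathcal P$ consist of those triangles of $Y$ whose centres have real part at most $R+1$. They lie in $H$, do not overlap, and cover $H\cap\{\RE x\le R\}$. A horizontal line meets a triangle in an interval whose midpoint has the same real part as the centre. Hence, on every horizontal line through $H$ that contains no vertex of a triangle, $\mathcal P$ covers an initial interval of the section of $H$. Cut the rest of $H$ along the horizontal lines through the vertices of the triangles. Each piece is bounded on the left by part of one slanted side, so it is a half-strip.
\end{proof}

\begin{proposition}\label{prop_strips}
A set that has a locally finite tiling by half-strips has a locally finite perfect tiling by equilateral triangles.
\end{proposition}

\begin{proof}
We modify the tiling step by step. Before step $n$ it is locally finite and consists of half-strips and finitely many mutually incongruent triangles. Choose a half-strip $H'$ nearest to the origin. Split it lengthwise into two half-strips whose widths have the ratio $\lambda:(1-\lambda)$, where $\frac13<\lambda<\frac23$. Replace both by similar images of the tiling from Proposition~\ref{prop_advance}. We first fix $R$ so large that the new half-strips miss $D(n)$ for every such $\lambda$. Then only finitely many values of $\lambda$ produce two congruent triangles in the new tiling, and we choose a different one.

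After step $n$, only finitely many half-strips meet $D(n)$. No later step creates another one, and the existing ones are removed in the next finitely many steps. From then on the tiling does not change in $D(n)$. So the triangles from all steps form a locally finite perfect tiling.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
(a) If $\T$ is not locally finite, then $\GR(\T)=\infty$. Otherwise $C$ is unbounded by Theorem~\ref{thm_old}(a), and Subsection~\ref{sub_complex} applies. If $\Theta=\infty$, in particular if $C\ne\R^2$, then $\GR(\T)=\infty$ by Lemma~\ref{lem_rays}. If $\Theta<\infty$, then $\kappa\ge2$ by Lemma~\ref{lem_low}, and $\GR(\T)\ge\frac{10}3$ by Lemma~\ref{lem_order}.

(b) By Lemma~\ref{lem_five}, for all but countably many $\gamma$ on the unit circle the numbers $|\RE(\gamma S(f))|$, $f$ black, are positive and distinct. For such $\gamma$ the tiling from Lemma~\ref{lem_tiles} is perfect. The number of black faces within distance $n$ of $o$ has order $n^2$, so $N(r)$ has order $(r^{5/3})^2$.
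\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sets}]
Suppose that $C$ has such a tiling. Then $C$ is closed, has interior points, and is unbounded by Theorem~\ref{thm_old}(a). Near a boundary point it is a finite union of non-overlapping angles of sizes $\frac\pi3$ and $\pi$. By convexity their sum is $\frac\pi3$, $\frac{2\pi}3$ or $\pi$. The exterior angles add up to at most $2\pi$, so $C$ is a polygon of the stated kind.

Conversely, let $C$ be such a polygon. After a rotation, its sides are orthogonal to vectors $u_j$, and $C+1\subseteq C$. If $C$ contains a horizontal line, cut it along the line $\langle x,u_2\rangle=0$. In any case, cut it along the horizontal lines through its corners and those at integer heights. This is a locally finite tiling by half-strips, and Proposition~\ref{prop_strips} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_side}]
Suppose that $\GR(\T)<\frac83$. Then $\T$ is locally finite. It is infinite by Theorem~\ref{thm_old}(c), so the tiled set is unbounded. Lemmas~\ref{lem_rays} and~\ref{lem_order} give $\kappa=0$. By Lemma~\ref{lem_low} the sizes have a positive infimum, and Theorem~\ref{thm_old}(c) identifies $\T$.
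\end{proof}

We end by returning to the small tiles of Theorem~\ref{thm_old}(b). For $\delta\le r$, only $O(r^2/\delta^2)$ tiles of size at least $\delta$ meet $D(r)$, since each contains a triangle of size $\delta$ within $D(2r)$. Together with Theorem~\ref{thm_main}(a) this gives the following.

\begin{corollary}\label{cor_small}
Consider a locally finite perfect tiling of a convex set by at least two equilateral triangles, and let $\varepsilon>0$. Among the tiles meeting $D(r)$, the proportion of those of size less than $r^{-2/3+\varepsilon}$ tends to $1$ as $r\to\infty$.
\end{corollary}

\end{document}
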